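\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\fib}{\mathfrak{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On surfaces of large degree and given polar degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the reduced surfaces in complex projective $3$-space whose degree is more than four times the degree $k$ of their polar map. No restriction is placed on $k$, on the singularities or on the number of components. Outside explicit families of ruled surfaces the degree is at most $4k+1$. This bound is attained for every $k\geq1$, and we determine all the surfaces that attain it.
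\end{abstract}
\maketitle

\section{Introduction}

A homogeneous polynomial $f$ in $n+1$ complex variables gives rise to a hypersurface $D=Z(f)\subset\P^n$ and to a rational self-map $\nabla f$ of $\P^n$, the \emph{polar map}. The topological degree of this map is the \emph{polar degree} $d_t(D)$. It depends only on the set $D$ (\cite{DP}, \cite{FP}), so all our hypersurfaces will be reduced. We are concerned with the problem of describing the hypersurfaces with a prescribed polar degree. We begin by recalling what is known.

In the plane, I.~Dolgachev \cite{Do} found the three curves of polar degree one. T.~Fassarella and N.~Medeiros \cite{FM} expressed the polar degree of a union through its components, and deduced the lists of curves of polar degree two and three. In general, a plane curve of polar degree $k\geq1$ has degree at most $2k+1$; see A.~P{\l}oski \cite{Pl} and J.~Shin \cite{Sh}. For hypersurfaces with \emph{isolated singularities}, polar degree one was settled by J.~Huh \cite{Huh} and polar degree two by D.~Siersma, J.~Steenbrink and M.~Tib\u{a}r \cite{SST}, who also bounded the degree in terms of the polar degree.

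With arbitrary singularities there is no such bound, already in $\P^3$. Indeed, C.~Ciliberto, F.~Russo and A.~Simis \cite{CRS} constructed scrolls of polar degree one and arbitrarily large degree; see also \cite{DS}. Siersma and Tib\u{a}r gave lower bounds for the polar degree in terms of local invariants \cite{ST1} and computed it for all cubic surfaces \cite{ST2}.

The aim of this note is to find, for every value of the polar degree, all the surfaces responsible for this unboundedness, and the optimal bound for the remaining ones. We prove in Theorem~\ref{thm:main}: \emph{a reduced surface $D\subset\P^3$ of polar degree $k$ and degree greater than $4k$ is defined, in suitable coordinates, by one of the polynomials}
\begin{gather}
\sum_{j=0}^{m}c_j(x,y)\,\bigl(\varphi(x,y)z+\psi(x,y)w\bigr)^j, \label{eq:I}\\
x\prod_{i=1}^{k}\bigl((y^2-xz)^2-x^3w+\lambda_ix^4\bigr), \label{eq:II}\\
x\,(y^2-xz)(y^2-xw). \label{eq:III}
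\end{gather}
In \eqref{eq:I} the $c_j$ are binary forms with $c_m\neq0$, the forms $\varphi,\psi$ are coprime of the same degree $e\geq0$, and $k=em$. In \eqref{eq:II} the constants $\lambda_i$ are distinct and $k\geq 1$, and in \eqref{eq:III} we have $k=1$. We call the surfaces \eqref{eq:I} \emph{axial}. Thus \emph{a surface which is not axial satisfies}
\[
\deg D\leq 4\,d_t(D)+1,
\]
\emph{with equality exactly for \eqref{eq:II} and \eqref{eq:III}.}

\medskip
The paper is organized as follows. As in \cite{FM}, the plan is to have a formula with non-negative terms for irreducible surfaces and then to add components one at a time. The difficulty is that, in space, components of large degree can sometimes be added at little or no cost.

In Section~2 we give such a formula (Proposition~\ref{prop:formula}) and two lower bounds for the polar degree, which control components that are planes or cones.

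In Section~3 we compute the polar degree of axial surfaces, and we describe how an axial component of small cost must meet the other components.

Section~4 deals with irreducible surfaces. We show that \emph{an irreducible surface $S$ which is not axial has degree at most $2d_t(S)+2$}, and we bound the degree of the scrolls that can be cheaply added to it.

The main theorem is proved in Section~5. In Section~6 we draw some consequences, among them the lists of all surfaces of polar degree two and degree at least $9$, and of polar degree three and degree at least $13$. We do not list the surfaces of degree at most $4k$.

\section{From plane curves to surfaces}

We work in $\P^3$ with coordinates $x,y,z,w$. We write $H$ for a general plane and $\chi$ for the topological Euler characteristic. Planes are counted among cones. By \cite[Thm.~1]{DP},
\begin{equation}\label{eq:DP}
d_t(D)=\chi(D\setminus H)-1.
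\end{equation}
For a connected reduced curve $\Gamma\subset\P^3$ with components $\Gamma_i$, put
\[
\textstyle\beta(\Gamma)=1-\chi(\Gamma\setminus H)=\sum(\deg\Gamma_i-1)+b_1(\Gamma)\ \geq0 .
\]
For surfaces without common components, the formula of Fassarella and Medeiros \cite[Cor.~4.3]{FM} reads
\begin{equation}\label{eq:union}
d_t(D_1\cup D_2)=d_t(D_1)+d_t(D_2)+\beta(D_1\cap D_2).
\end{equation}

If $C$ is a plane curve, then $\beta(C)$ is its polar degree, and it vanishes exactly when $C$ consists of concurrent lines. By \cite[Thm.~3.1]{FM}, coplanar curves without common components satisfy
\[
\beta(C\cup C')=\beta(C)+\beta(C')+\#(C\cap C')-1,
\]
and $\beta(C)\geq\deg C+r-2$ if $C$ is irreducible with $r$ branches at some point. We include a proof of the planar bound quoted in the introduction.

\begin{lemma}\label{lem:plane}
If a plane curve $C$ does not consist of concurrent lines, then $\deg C\leq2\beta(C)+1$. If moreover $C$ is a union of lines, then $\deg C\leq\beta(C)+2$.
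\end{lemma}
\begin{proof}
A triangle has $\beta=1$ and each further line adds at least one. This proves both statements for unions of lines. Adding a non-linear component raises $\beta$ by at least half its degree. So we may assume that $C$ is the union of an irreducible non-linear curve $R$ and $a\geq0$ lines through a point $o$. Each of these lines either meets $R$ away from $o$ or is tangent to a branch of $R$ at $o$. Hence $\beta(C)\geq\deg R-1+\max(a-1,0)$, which suffices.
\end{proof}

Let $S\subset\P^3$ be an irreducible surface. The following notation will be used throughout: $\nu\colon X\to S$ is the normalization, $Y\to X$ is the minimal resolution, $K=K_Y$, $q$ is the irregularity of $Y$, and $g$ is the geometric genus of $S\cap H$. Pull-backs of $H$ are again denoted by $H$, and degrees of curves on $X$ refer to $H$.

An irreducible curve $\Gamma\subset S$ is a \emph{crossing curve} if its general point has $b\geq2$ preimages in $X$. If $c$ is the number of irreducible curves of $X$ lying over it, we set
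\[
\tau_\Gamma=(b-1)\deg\Gamma-(c-1)=(\deg\Gamma-1)(b-1)+(b-c)\ \geq0.
\]
If $\tau_\Gamma\leq1$, then $\Gamma$ is a line with $b-c=\tau_\Gamma$ or a conic with $b=c=2$. Therefore
\begin{equation}\label{eq:small}
\text{if $\tau_\Gamma\leq1$, every curve of $X$ over $\Gamma$ has degree at most $\tau_\Gamma+1$.}
\end{equation}

\begin{proposition}\label{prop:formula}
Let $\kappa$ be the dimension of the kernel of $H^2(S,\Q)\to H^2(X,\Q)$. Then
\begin{equation}\label{eq:formula}
\textstyle d_t(S)=2(g-q)+\bigl(b_2(X)-1\bigr)+\sum_\Gamma\tau_\Gamma+\kappa,
\end{equation}
where the sum runs over the crossing curves. All four terms are non-negative.
\end{proposition}
\begin{proof}
By Lefschetz's theorem $b_1(S)=0$, so $\chi(S)=2+b_2(S)-b_3(S)$. By Bertini's theorem $\nu^{-1}(H)$ is smooth, so $\chi(S\cap H)=2-2g-\sum(b-1)\deg\Gamma$. The sheaf $\mathcal Q=\nu_*\Q/\Q$ is supported in dimension at most one, and $\dim H^2(\mathcal Q)=\sum(c-1)$. There is an exact sequence
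\[
H^2(S)\to H^2(X)\to H^2(\mathcal Q)\to H^3(S)\to H^3(X)\to0.
\]
The exceptional curves of $Y\to X$ are numerically independent, so $b_3(X)=b_3(Y)=2q$. Hence $b_2(S)-b_3(S)=\kappa+b_2(X)-\sum(c-1)-2q$, and \eqref{eq:DP} gives the formula. Finally $g\geq q$, because $H^1(Y,\Ocal(-H))=0$ for the nef and big divisor $H$.
\end{proof}

We now give the two lower bounds.

\begin{lemma}\label{lem:pencil}
Suppose that $a\geq2$ components of $D$ are planes through a line $L$, and let $\Pi$ be a general plane through $L$. Then $d_t(D)\geq(a-1)\,\beta(D\cap\Pi)$.
\end{lemma}
\begin{proof}
Let $h\in\C[z,w]$ have degree $\delta\geq1$. We claim that the degree of $\nabla\log h\colon\C^2\dashrightarrow\C^2$ equals the polar degree of the union of $\overline{Z(h)}$ with the line at infinity. The polar map of this union is
\[
\bigl((\delta+1)h-zh_z-wh_w:h_z:h_w\bigr).
\]
Choose the linear coordinates $z,w$ generically. Let $\Gamma$ be the union of those components of $Z(h_w)$ on which $h$ is not constant. On $\Gamma$ put $\zeta=h_z/h=d\log h/dz$. The two degrees to be compared are the degrees of the functions $1/\zeta$ and $(\delta+1)/\zeta-z$ on $\Gamma$. These have the same poles at finite distance. On a branch at infinity we have $z\to\infty$ and $w=O(z)$, so $h$ grows like $z^\lambda$ with $\lambda\leq\delta$. The ratio $\delta+1-z\zeta$ of the two functions then tends to $\delta+1-\lambda\neq0$. So their divisors of poles agree, and the claim follows.

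Now let $L=Z(x,y)$ and write $D=Z(Gf)$, where $G(x,y)$ defines the $a$ planes. Consider the rational maps
\[
\Psi_\varepsilon=\bigl(\nabla_{x,y}\log G+\varepsilon\nabla_{x,y}\log f,\ \nabla_{z,w}\log f\bigr)\colon\C^4\dashrightarrow\C^4 .
\]
The map $\nabla\log G$ has degree $a-1$, so by the claim $\Psi_0$ has degree $(a-1)\beta(D\cap\Pi)$. By the implicit function theorem, $\deg\Psi_\varepsilon\geq\deg\Psi_0$ for small $\varepsilon$. For a positive integer $j$, the map $\Psi_{1/j}$ is $\nabla\log(G^jf)$ up to a scaling of the target. The latter is homogeneous of degree $-1$ and lifts the polar map of $G^jf$, so its degree is $d_t(D)$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $V$ be the cone with vertex $p=(0:0:0:1)$ over a plane curve $C$. Let $D'=Z(f)$ have no component in common with $V$. Suppose that $\partial f/\partial w$ is non-zero and divisible by the equation $G(x,y,z)$ of a non-empty curve $C_0\subset C$. Then
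\[
d_t(D'\cup V)\geq\beta(C)+\beta(C_0).
\]
\end{lemma}
\begin{proof}
We work in the chart $w=1$, with a general linear form $\ell$ in $x,y,z$. The \emph{complex link} of a surface $W$ through $p$ is the part of $W\cap\{\ell=\varepsilon\}$ in a small ball around $p$, for $\varepsilon\neq 0$ much smaller than the radius. Let $\alpha(W)$ be one minus its Euler characteristic. We use two known facts. First, $\alpha(W)$ is the multiplicity at $p$ of the polar curve, that is, of the closure of the set of points off $W$ at which the differential of the equation of $W$ is proportional to $\ell$ (see \cite{Le}, \cite{ST1}). Second, $d_t(W)\geq\alpha(W)$ unless $W$ is a cone with vertex $p$ \cite[Cor.~6.6]{ST1}.

The leading coefficient $f_0(x,y,z)$ of $f$ with respect to $w$ is divisible by $G$. Thus $p\in D'$, and $f_0$ is the initial form of $f$ at $p$. The equation $\nabla\log f_0(v)=\ell$ has $\beta(Z(f_0))\geq\beta(C_0)$ solutions. They are non-degenerate and pairwise non-proportional. Each of them extends to a solution $v(t)$ of $t\,(\nabla\log f)(tv)=\ell$ for small $t$, and so gives a branch $t\mapsto tv(t)$ of the polar curve. Hence $\alpha(D')\geq\beta(C_0)$.

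By homogeneity $\alpha(V)=\beta(C)$. The links of $D'$ and $V$ meet in a non-empty finite set, so $\alpha(D'\cup V)\geq\alpha(D')+\alpha(V)$. The second fact now gives the result.
\end{proof}

\section{Axial surfaces}

By a \emph{scroll} we mean an irreducible surface $S$ which is covered by lines and is not a cone. We recall some classical facts; see \cite[\S10.4]{Do2}. The normalization $X$ is a $\P^1$-bundle over a smooth curve $C$, and its fibers $\fib$ map to the \emph{rulings}. The Pl\"ucker map $\rho\colon C\to\P^5$ is birational onto a curve of degree $\deg S$. Two lines meet if and only if they are orthogonal for the Pl\"ucker form $\langle\ ,\ \rangle$ on $\C^6$. Unless $S$ is a quadric, the family of rulings is unique and $\rho(C)$ is not contained in a plane.

Let $\varphi,\psi\in\C[x,y]$ be coprime forms of degree $e\geq0$, and put
\[
\partial=\psi\frac{\partial}{\partial z}-\varphi\frac{\partial}{\partial w},\qquad Q=\varphi z+\psi w,\qquad L=Z(x,y).
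\]
The closures of the trajectories of $\partial$ are lines of $\P^3$, which we call \emph{rays}. Let $\Pi_t$, $t\in\P^1$, be the planes through $L$. The rays in $\Pi_t$ are the lines through the point $o(t)=(0:0:\psi(t):-\varphi(t))$, their \emph{focus}; if $e\geq1$, the line $L$ itself is excluded. If $e=0$, the focus is a fixed point. If $e\geq1$, the map $o\colon\P^1\to L$ has degree $e$, and we call $L$ the \emph{axis}.

We say that $Z(f)$ is a \emph{$\partial$-surface} if $\partial f=0$. This means that all its components are covered by rays. By splitting $f$ according to the degree in $z,w$ and applying Gauss's lemma, we see that it also means that $f=\sum_{j=0}^mc_j(x,y)Q^j$. So a surface is axial if and only if it is a $\partial$-surface for some $\partial$, in some coordinates. The case $e=0$ is that of cones. Every surface of degree at most two is axial.

\begin{proposition}\label{prop:axial}\
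\begin{enumerate}[{\rm1.}]
\item A surface $D$ is axial if, for some line $L$ and a general plane $\Pi$ through $L$, the curve $(D\cap\Pi)\cup L$ consists of concurrent lines.
\item The reduced surface \eqref{eq:I} has polar degree $em$.
\item An irreducible $\partial$-surface which is neither a plane nor a smooth quadric determines the family of all rays of $\partial$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first statement, take $L=Z(x,y)$ and $D=Z(f)$. For general $(x,y)$ the polynomial $f$ depends on a single linear form in $z,w$. So $f_z$ and $f_w$ are linearly dependent over $\C(x,y)$, which gives $\partial f=0$ for some $\partial$.

For the second, we may assume $e\geq1$, since cones have polar degree zero. Then $L\subset D$. Project $\P^3\setminus(D\cup H)$ from $L$ to $\P^1$. The fiber over $t$ is empty, or is the complement in $\C^2$ of some parallel lines and of the line $H\cap\Pi_t$. If $o(t)\notin H$, the last line is transverse to the others and the fiber has Euler characteristic zero. There are $e$ values of $t$ with $o(t)\in H$. They are general, so their fibers are complements of $m+1$ parallel lines. Therefore $-d_t(D)=\chi(\P^3\setminus(D\cup H))=-em$.

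For the third, suppose first that the surface is a non-planar cone. Then $e=0$ by the second statement, and the rays are the lines through the vertex. If the surface is a scroll, its rulings meet the axis at a moving point, and the axis together with the rulings determines the map $o$. Suppose that there are two axes $L,L'$. They are skew, as the surface is not a plane. The rulings through a general point of $L'$ lie in one plane $\Pi_t$ and pass through $o(t)$, so there is only one of them. The same holds with $L$ and $L'$ exchanged. So the scroll joins two projectively related lines and is a quadric.
\end{proof}

In particular, for $e\geq1$ an irreducible $\partial$-surface is either a plane through the axis or a scroll of polar degree at least $e$.

\begin{lemma}\label{lem:cheap}
Let $T=Z(G)$ be an irreducible $\partial$-surface and let $D'=Z(f)$ be a surface not containing $T$. Suppose that
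\begin{equation}\label{eq:cheap}
\deg T>d_t(T)+\beta(T\cap D')+1.
\end{equation}
\begin{enumerate}[{\rm1.}]
\item A general ray of $T$ meets $D'$ only at its focus, and $G$ divides $\partial f$.
\item Every component of $D'$ which is covered by lines is a $\partial$-surface.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cheap}, $T$ is neither a plane nor a smooth quadric. Suppose that an irreducible curve $\Gamma\subset T\cap D'$ meets the general ray of $T$ away from its focus. If $e=0$, then $T$ is the cone over $\Gamma$, so $\deg T\leq\deg\Gamma$. If $e\geq1$, the foci form a section $\tilde L$ of the normalization of $T$. Its degree is $em=d_t(T)$, so $\tilde L\equiv H-(\deg T-d_t(T))\fib$. Only one ray passes through each point off $L$, so $\Gamma$ lifts birationally to a curve $\tilde\Gamma\neq\tilde L$ with $\tilde\Gamma\cdot\fib\geq1$. From $\tilde L\cdot\tilde\Gamma\geq0$ we get $\deg T\leq d_t(T)+\deg\Gamma$. In both cases we contradict \eqref{eq:cheap}, because $\deg\Gamma\leq\beta(T\cap D')+1$. Hence $f$ has no zero on a general trajectory of $\partial$ in $T$. It is then constant on it, and the first statement follows.

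Let $T'$ be a component of $D'$ covered by lines. Suppose first that $e=0$, so that $T$ is the cone with vertex $p$ over an irreducible non-linear curve. By the first statement, a line of $T'$ missing $p$ projects to a line which meets this curve only within a fixed finite set. There are finitely many such lines in the plane, since each of them joins two points of the set or is tangent to a branch at one of them. So $T'$ is a cone with vertex $p$, possibly a plane.

Suppose now that $e\geq1$. Every ray meets $T'$, so $L\subset T'$. If the general plane $\Pi_t$ cuts $T'$ along lines, these lines meet the rays of $T$ in $\Pi_t$. Hence they pass through $o(t)$, and $T'$ is a $\partial$-surface. This covers planes, cones, quadrics, and scrolls all of whose rulings meet $L$.

There remains the case of a scroll $T'$ of degree at least three, only finitely many of whose rulings meet $L$. A general ray of $T$ meets no other rulings of $T'$. So the hyperplanes of $\P^5$ orthogonal to infinitely many rays of $T$ cut one and the same divisor on the Pl\"ucker curve of $T'$. If $W,W'\subset\C^6$ are the spans of the two Pl\"ucker curves, the pairing between $W$ and $W'$ therefore has rank one. This forces $\dim W+\dim W'\leq7$, whereas both dimensions are at least four.
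\end{proof}

\section{Irreducible surfaces}

In this section $S$ is an irreducible surface of degree $d$ and polar degree $k$. We start with the basic example.

\begin{example}\label{ex:theta}
For $j\geq1$ let $\Theta_j=(y^{j+1}-x^jz)^2-x^{2j+1}w$, and put $\Theta=\Theta_1$. The surface $Z(\Theta_j)$ meets the plane $x=0$ only along $L=Z(x,y)$. Its part in the chart $x=1$ is isomorphic to $\C^2$, with coordinates $y$ and $y^{j+1}-z$. A general plane cuts this part in a double cover of the $y$-line with $j+1$ branch points. So \eqref{eq:DP} gives $d_t=j$, while the degree is $2j+2$.

Suppose that $\Theta_j$ is constant on a line of the chart $x=1$. Then $(y^{j+1}-z)^2$ has degree at most one on this line, so $y^{j+1}-z$ is constant. Then $y$, $z$ and $w$ are constant, which is absurd. Hence every line of the chart meets the surface in the chart, and none is contained in it. In particular the surface is not axial.
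\end{example}

\begin{proposition}\label{prop:scroll}
If $S$ is a scroll which is not axial, then $d\leq2k+2$. If moreover $k\leq2$ and $d>2k$, then $S$ is the tangent developable of a non-planar curve.
\end{proposition}
\begin{proof}
Here $b_2(X)=2$, so $\sum\tau_\Gamma\leq k-1$ by \eqref{eq:formula}. Let $B\subset X$ be the reduced sum of the curves which lie over crossing curves and are not fibers. Put $n=B\cdot\fib$.

Suppose that $n\geq2$. From $K\equiv-2H+(d+2g-2)\fib$ and $B\equiv nH+(H\cdot B-nd)\fib$ we obtain
\[
(K+B)\cdot B=(n-1)(2H\cdot B-nd)+n(2g-2).
\]
By Hurwitz's formula the left side is at least $n(2g-2)$, so $nd\leq2H\cdot B$. If a crossing curve $\Gamma$ is not a line, all the $c$ curves over it belong to $B$, and their total degree is $b\deg\Gamma\leq2\tau_\Gamma+2c-2$. If $\Gamma$ is a line, at most one curve over it belongs to $B$. The others are fibers, so this one has degree $b-c+1=\tau_\Gamma+1$. As $B$ has at most $n$ components, $H\cdot B\leq2(k-1)+2n$. Hence $d\leq2k+2$. If $k\leq2$, then \eqref{eq:small} gives $H\cdot B\leq kn$, and so $d\leq2k$.

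Suppose now that $n\leq1$. Denote the rulings by $\ell_t$, $t\in C$, and fix a general $s\in C$. The section $t\mapsto\langle\rho(s),\rho(t)\rangle$ has $d$ zeros. Its order at $t=s$ is two, unless $\langle\rho',\rho'\rangle$ vanishes identically. In that case $S$ is the tangent developable of a non-planar curve $\gamma$, we have $\rho=\gamma\wedge\gamma'$, and Taylor's formula shows that the order is four. If $n=0$, then $\ell_s$ meets no other ruling. So $S$ is either a quadric, which is axial, or a tangent developable with $d=4\leq2k+2$.

If $n=1$, then $B$ is a section lying over a crossing curve $\Gamma$. Were $\Gamma$ a line, a general plane through it would cut $S$ along $\Gamma$ and some general rulings. These could meet each other only on $\Gamma$, so $S$ would be axial by Proposition~\ref{prop:axial}. Thus $\deg\Gamma\geq2$ and $c=1$, which gives $k\geq2b-1\geq3$. It remains to show that $d\leq4b$.

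The ruling $\ell_s$ meets exactly $b-1$ other rulings $\ell_{t_i}$, and each $t_i$ is a general point of $C$. So the order $m_i$ of the zero at $t_i$ is at most five. Equality means that $\rho(C)$ spans $\P^5$ and that $\rho(s)^\perp$ is its osculating hyperplane at $t_i$. A general osculating hyperplane osculates at one point only, so at most one $m_i$ equals five. If $S$ is not developable, we get $d\leq2+5+4(b-2)<4b$.

If $S$ is developable, we claim that all $m_i=1$, so that $d=b+3$. Suppose that $m_i\geq2$ and put $t=t_i$. Then $\ell_s$ meets every line through $\gamma(t)$ in the osculating plane $O_t$ of $\gamma$. So $\gamma(t)\in\ell_s$ or $\ell_s\subset O_t$. In the first case $\gamma$ is the crossing curve and $B$ is the section of contact points. This section maps birationally onto $\gamma$, against $b\geq2$. Hence $O_t$ is spanned by $\ell_s$ and $\ell_t$. Now $m_i$ is the multiplicity of a component of the divisor $\langle\rho(s),\rho(t)\rangle=0$ on $C\times C$, so we may exchange $s$ and $t$. We obtain $O_s=O_t$, which is impossible for general $s$.
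\end{proof}

For surfaces not covered by lines we use classical adjunction, together with a theorem of G.~Xiao \cite{Xi}: \emph{a non-ruled surface fibered over $\P^1$ in curves of genus $g\geq2$ has irregularity at most $(g+1)/2$.} Here and in the next proposition, ruled means birationally ruled.

\begin{proposition}\label{prop:adjoint}
If $S$ is not covered by lines, then one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $Y=\P^2$, $d=4$ and $k\geq1$. If $k=1$, then $S$ is projectively equivalent to $Z(\Theta)$.
\item $K+H$ is nef, $Y$ is rational and $d\leq2k+2$.
\item $K+H$ is nef, $Y$ is irrational ruled and $d\leq2k$.
\item $K+H$ is nef, $Y$ is not ruled and $d\leq k+2$.
\end{enumerate}
In the last three cases $g>q$, so $k\geq2$. In cases {\rm(b)} and {\rm(c)} we also have $d+2g\leq3k+2$.
\end{proposition}
\begin{proof}
Suppose that $K+H$ is not nef. By the cone theorem it is negative on a $K$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, since the resolution is minimal. Nor is it spanned by the fiber of a $\P^1$-bundle, since $S$ is not covered by lines. So $Y=\P^2$, mapped by a base point free web of conics.

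The annihilator of the web is a pencil in $\mathrm{Sym}^2\C^3$ with no member of rank one. Each singular member thus lies in $\mathrm{Sym}^2U$ for a unique plane $U\subset\C^3$, and the line $\P(U)$ is mapped two-to-one onto a line. Distinct singular members give distinct $U$, since a pencil in $\mathrm{Sym}^2U$ contains a square. So the number of singular members is at most $\sum(b-c)\leq k$, and $k\geq1$. Up to equivalence there is only one pencil of conics having a single singular member and no member of rank one. By Example~\ref{ex:theta} it corresponds to $Z(\Theta)$, which is the image of the web $(u^2:uv:v^2+ut:t^2)$. This gives (a).

From now on $K+H$ is nef. The inequality $(K+H)^2\geq0$ reads
\begin{equation}\label{eq:adj}
d\leq4g-4+K^2.
\end{equation}

Let $Y$ be rational. Then $g\geq1$, since $(K+H)\cdot H\geq0$. Put $\epsilon=k-2g$, so that $\epsilon\geq b_2(X)-1+\sum\tau_\Gamma$. By \eqref{eq:adj}, to prove $d\leq2k+2$ it suffices to show that $K^2\leq6+2\epsilon$. If $K^2=7$, then $Y$ has at most one curve of self-intersection $\leq-2$, so $b_2(X)\geq2$ and $\epsilon\geq1$. The same conclusion holds if $K^2=8$ and $X=Y$.

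In the remaining cases with $K^2>6$, either $K^2=8$ and $X$ is a cone over a rational normal curve, or $K^2=9$ and $X=\P^2$. Then $H$ is divisible in $\operatorname{Pic}X$ by an integer $h$, with $h\geq2$ and $h\geq3$ respectively. If there were no crossing curve, $\nu_*\Z/\Z$ would have finite support and $H^2(S,\Z)\to H^2(X,\Z)$ would be an isomorphism. But $H$ is indivisible in $H^2(S,\Z)$, because $H_2(S,\Z)\to H_2(\P^3,\Z)$ is onto by Lefschetz's theorem. So there is a crossing curve. All curves of $X$ have degree at least $h$, so \eqref{eq:small} gives $\epsilon\geq1$ and $\epsilon\geq2$ respectively. This proves (b), and $d+2g\leq3k+2$ follows from $2g\leq k$.

Let $Y$ be irrational ruled. Then $K^2\leq8-8q$ and $q\geq1$. By \eqref{eq:adj} we have $d\leq4(g-q)\leq2k$ and $d+2g\leq6(g-q)+2\leq3k+2$.

Finally, let $Y$ be non-ruled. Then $K\cdot H\geq0$ and $g\geq2$. Xiao's theorem, applied to a general pencil of plane sections, gives $k\geq2(g-q)\geq g-1>0$. If $K\cdot H\geq d$, then $d\leq g-1\leq k$. Otherwise $H^0(K-H)=0$, so $H^0(K)$ injects into the sections of the special divisor $K|_H$. Clifford's theorem and $\chi(\Ocal_Y)\geq0$ give $K\cdot H\geq2p_g-2\geq2q-4$. Hence $d=2g-2-K\cdot H\leq2(g-q)+2\leq k+2$.
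\end{proof}

The next lemma takes care of the borderline cases of the main theorem.

\begin{lemma}\label{lem:border}
Suppose that $S$ is not axial, that $k\leq2$ and $d\geq3k$, and that some plane meets $S$ only along lines. Then no other irreducible surface of degree at most two does so. If $k=1$, then $S$ is projectively equivalent to $Z(\Theta)$.
\end{lemma}
\begin{proof}
If $S$ were a scroll, it would be the tangent developable of a non-planar curve, by Proposition~\ref{prop:scroll}. One of the lines of the given plane section would meet all the tangents. The projection of the curve from that line would then be constant, which is absurd.

So Proposition~\ref{prop:adjoint} applies. If $k=1$, then $S$ is equivalent to $Z(\Theta)$. If $k=2$, we are in case (b) with $d=6$. By \eqref{eq:formula} we have $g=1$, $b_2(X)=1$ and all $\tau_\Gamma=0$. Since $(K+H)\cdot H=0$, the Hodge index theorem gives $H=-K$. So $X$ is a del Pezzo surface of degree six and Picard number one with rational double points, that is, $X=\P(1,2,3)$ \cite[\S8.4]{Do2}. It has just one curve of degree one, and by \eqref{eq:small} no other curve of $X$ maps onto a line.

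In both cases exactly one curve of $X$ maps onto a line. Let $\ell$ be the equation of the given plane, and let $G$ be a form of degree $j\leq2$ which vanishes on $S$ only along lines. The divisor of $G/\ell^j$ on $X$ is a multiple of a single curve, so it is zero. Thus $G-\lambda\ell^j$ vanishes on $S$ for some constant $\lambda$, and so $G=\lambda\ell^j$.
\end{proof}

We close the section by bounding the scrolls that can be cheaply added to $S$.

\begin{lemma}\label{lem:asymptote}
Suppose that $S$ is not covered by lines. Let $e\geq1$ and let $T_1,\dots,T_r$, $r\geq1$, be distinct scrolls which are $\partial$-surfaces. Assume that $\deg T_i>4d_t(T_i)$ and that a general ray of $T_i$ meets $S$ only at its focus. Then $k\geq2$ and
\[
\textstyle d+\sum_i\bigl(\deg T_i-4d_t(T_i)\bigr)\leq3k.
\]
\end{lemma}
\begin{proof}
Denote the sum by $\Delta$, and let $S=Z(f)$. The equations of the $T_i$ divide $\partial f\neq0$, so $\sum\deg T_i\leq d+e-1$. Since $d_t(T_i)\geq e$, we get $0<\Delta\leq d-4$. This excludes case (a) of Proposition~\ref{prop:adjoint}, so $k\geq2$ and $N=K+H$ is nef. In case (d) it gives $d+\Delta\leq2k$. In cases (b) and (c) it suffices to prove that $\Delta\leq2g-2$.

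The rays outside $Z(x)$ are parametrized by $(t,v)=(y/x,\,Q/x^{e+1})\in\C^2$. The induced rational map $S\dashrightarrow\C^2$ is dominant, because $\partial f\neq0$. So, on some blow-up of $Y$, there is an irreducible curve $E_i$ dominating the curve of rays of $T_i$, say with degree $\sigma_i$. A general point of $E_i$ maps to a point of $S$ on the corresponding ray, that is, to its focus. Hence $E_i$ dominates $L$, and so it is a curve on $Y$ itself. The curves $E_i$ are distinct. If $\theta_i$ is the degree of $t$ on $E_i$, then
\[
H\cdot E_i=e\theta_i=\sigma_i\,d_t(T_i).
\]
Let $Z$ be the fixed part of the pencil $\langle x,y\rangle$ on $Y$, and let $\mu_i\geq1$ be the multiplicity of $E_i$ in $Z$. Put $A=H-Z$, and let $x_0,y_0\in H^0(A)$ be the sections induced by $x,y$. The divisor $A$ is nef and $A\cdot E_i\geq\theta_i$. We claim that
\begin{equation}\label{eq:claim}
\sigma_i\deg T_i\leq2H\cdot E_i+\mu_i(N+A)\cdot E_i .
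\end{equation}

To prove this we drop the index $i$. As $u_1,u_2$ run over the pairs of coordinates of $\P^3$, consider the six sections
\[
(u_1\,du_2-u_2\,du_1)\wedge(x_0\,dy_0-y_0\,dx_0)\in H^0(Y,K+2H+2A).
\]
They are the Pl\"ucker coordinates of the tangent lines to the curves $t=\mathrm{const}$. Near a general point of $E$ take local coordinates $(t,u)$ with $E=\{u=0\}$. The map to $\P^3$ is given by the vector $\xi=o(t)+x\,\eta(t,v)$, where $\eta(t,v)=(1,t,v/\varphi(1,t),0)$ is a point of the ray $(t,v)$. Here $v$ is regular and $x$ has order $\mu$ in $u$. Therefore
\[
\xi\wedge\xi_u=x_u\cdot o\wedge\eta+O(u^\mu).
\]
So the six sections vanish to order $\mu-1$ along $E$, and after division they restrict to the Pl\"ucker coordinates of the rays of $T$. This gives
\[
\sigma\deg T\leq\bigl(K+2H+2A-(\mu-1)E\bigr)\cdot E.
\]
Let $\mu\geq2$. By adjunction $-E^2\leq K\cdot E+2$, so the right side is at most
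\[
2H\cdot E+\mu N\cdot E+\mu(2-H\cdot E)+2(A\cdot E-1).
\]
The last two terms add up to at most $\mu A\cdot E$, which gives \eqref{eq:claim}. Let $\mu=1$. On the normalization of $E$ the six sections vanish along the common zero divisor of $x_0,y_0$, whose degree is $A\cdot E-\theta$. So $\sigma\deg T\leq(N+A)\cdot E+H\cdot E+\theta$, and \eqref{eq:claim} follows again.

Adding up the inequalities \eqref{eq:claim} and using that $N+A$ is nef, we find
\[
\textstyle\Delta\leq\sum\sigma_i\bigl(\deg T_i-4d_t(T_i)\bigr)\leq(N+A)\cdot Z-2\theta_1=2g-2-(K+A)\cdot A-2\theta_1 .
\]
The general member of $\langle x_0,y_0\rangle$ is reduced. It has at most $\theta_1$ components, because $t|_{E_1}$ factors through the Stein factorization of $t$. Hence $(K+A)\cdot A\geq-2\theta_1$, and $\Delta\leq2g-2$.
\end{proof}

\section{Surfaces of large degree}

Call a surface a \emph{core} if it is not axial but every proper union of its components is axial. Every surface which is not axial contains a core.

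\begin{lemma}\label{lem:core}
A core $D_0$ satisfies $d_t(D_0)\geq1$ and $\deg D_0\leq2d_t(D_0)+2$. If it is reducible, it is one of the following:
\begin{enumerate}[{\rm(i)}]
\item four planes without a common point;
\item the union of $r\geq1$ smooth quadrics and at most two planes;
\item the union of two irreducible axial surfaces $T_1,T_2$, where $T_1$ is neither a plane nor a smooth quadric, and $\deg T_i\leq d_t(T_i)+\beta(T_1\cap T_2)+1$ for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_0$ be reducible, so that its components are axial. If they are all planes, we have (i).

Suppose that they are planes and smooth quadrics, with at least one quadric, and that there are three planes $\Pi_1,\Pi_2,\Pi_3$ among them. Removing $\Pi_3$ leaves an axial surface with $e\geq1$. Its axis is $\Pi_1\cap\Pi_2$. This line lies on the quadric, and it does not lie on $\Pi_3$ since $D_0$ is not axial. By symmetry the quadric contains three distinct concurrent lines, which is absurd. So we have (ii).

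Suppose that some component $T_1$ is neither a plane nor a smooth quadric. By Proposition~\ref{prop:axial} it determines its family of rays. Some component $T_2$ is not covered by these rays, so $D_0=T_1\cup T_2$. The inequalities in (iii) follow from the second part of Lemma~\ref{lem:cheap}.

The bound on the degree follows from \eqref{eq:union} in these three cases, and from Propositions~\ref{prop:scroll} and~\ref{prop:adjoint} if $D_0$ is irreducible. Since $\deg D_0\geq3$, it implies $d_t(D_0)\geq1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D\subset\P^3$ be a reduced surface of polar degree $k$. If $\deg D>4k$, then $D$ is axial, or it is projectively equivalent to one of the surfaces \eqref{eq:II} and \eqref{eq:III}. Conversely, the surfaces \eqref{eq:II} and \eqref{eq:III} are not axial and satisfy $\deg D=4d_t(D)+1$.
\end{theorem}
\begin{proof}
We begin with the converse. Any two components of \eqref{eq:II} meet only along $L=Z(x,y)$, and each quartic is equivalent to $Z(\Theta)$. So the polar degree is $k$, by \eqref{eq:union} and Example~\ref{ex:theta}. The two cones in \eqref{eq:III} meet along $L$ and a conic with one point on $L$, and the plane meets them only along $L$. So the polar degree is one. Neither surface is axial: the first has a component not covered by lines, and the second contains non-planar cones with different vertices.

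For the direct statement we use induction on the number of components. Suppose that $D$ is not axial and that $\deg D\geq4k+1$. Fix a core $D_0\subset D$. By Lemma~\ref{lem:core} we have $k\geq1$ and $\deg D_0\leq4k$, so $D\neq D_0$. For a component $T$ outside $D_0$, let $D_T$ be the union of all the other components of $D$. It is not axial. Put
\[
\iota(T)=d_t(T)+\beta(T\cap D_T)=k-d_t(D_T).
\]

\smallskip
\emph{Step 1. Suppose that $\deg T\leq4\iota(T)$ for some $T$ outside $D_0$.}
Then $\deg D_T>4d_t(D_T)$. By induction we may assume that $D_T$ is given by \eqref{eq:II} or \eqref{eq:III}. It follows that $\deg T=4\iota(T)$ and $\iota(T)\geq1$.

No line meets $D_T$ in a single point. Indeed, on such a line $\Theta$, or else both $y^2-z$ and $y^2-w$, would be constant in the chart $x=1$. By Lemma~\ref{lem:cheap}, $T$ is therefore not axial. So $T$ is a core and $4\iota(T)\leq2d_t(T)+2$. Hence $T=Z(G)$ is a quartic with $d_t(T)=1$ which meets $D_T$ only along lines.

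In case \eqref{eq:III}, let $V=Z(y^2-xz)$. The general ruling of $V$ meets $T$ only at the vertex, so $y^2-xz$ divides $\partial G/\partial w$. Lemma~\ref{lem:cone} gives $d_t(T\cup V)\geq2$, whereas \eqref{eq:union} gives $d_t(T\cup V)=1$. So we are in case \eqref{eq:II}. The part of $Z(\Theta+\lambda_1x^4)$ in the chart $x=1$ is isomorphic to $\C^2$ and contains no line. Thus $G$ has no zeros on it, and so is constant there. It follows that $G$ is a linear combination of $\Theta$ and $x^4$, and $D$ is of the form \eqref{eq:II}.

\smallskip
From now on we assume that $\deg T>4\iota(T)$ for every component $T$ outside $D_0$. By Lemma~\ref{lem:core} each such $T$ is axial. If it is a plane, then $\iota(T)=0$, so it meets $D_T$ along concurrent lines. If it is not a plane, then $\deg T>\iota(T)+1$, so Lemma~\ref{lem:cheap} applies to $T$ and $D_T$.

\smallskip
\emph{Step 2. All the components outside $D_0$ are planes.}
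Suppose that one of them is a non-planar $\partial$-surface. By Lemma~\ref{lem:cheap}, every component of $D$ which is covered by lines is a $\partial$-surface. So $D_0$ has a component $S$ which is not covered by lines, and by minimality $D_0=S$. All the other components of $D$ are $\partial$-surfaces.

Let $e\geq1$. Then $D=S\cup P\cup T_1\cup\dots\cup T_r$, where $P$ consists of $a\geq0$ planes through the axis $L$ and the $T_i$ satisfy the hypotheses of Lemma~\ref{lem:asymptote}. Put $k'=d_t(S\cup P)\geq d_t(S)\geq2$. For a general plane $\Pi$ through $L$, the curve $(S\cap\Pi)\cup L$ has a non-linear component. If its polar degree were one, it would consist of a conic and its tangent $L$. But then a ray of $T_1$ in $\Pi$ would meet $S$ away from $L$. So its polar degree is at least two, and Lemma~\ref{lem:pencil} gives $a\leq k'/2+1\leq k'$. By Lemma~\ref{lem:asymptote} and \eqref{eq:union},
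\[
\textstyle\deg D\leq3d_t(S)+4\sum d_t(T_i)+k'\leq4k,
\]
a contradiction.

Let $e=0$. Then $D=S\cup V$, where $V$ is the cone over a plane curve $C$. Let $C_0\neq\emptyset$ be the union of the non-linear components of $C$. By Lemmas~\ref{lem:cheap} and~\ref{lem:cone} we have $k\geq\beta(C)+\beta(C_0)$. So Lemma~\ref{lem:plane} gives
\[
\deg D\leq(2d_t(S)+2)+(2\beta(C)+1)\leq4k+3-2\beta(C_0)\leq4k+1,
\]
and equality must hold throughout. Thus $C_0$ is a conic, and $C$ is the union of $C_0$ and $a=2\beta(C)-1$ lines. Add these lines to $C_0$ one by one, the tangent ones first. Each line after the first raises $\beta$, so $\beta(C)\geq a$. Hence $a=\beta(C)=1$, $d_t(S)=k=2$ and $\deg S=6$. Now both a plane and a quadric cone meet $S$ only along lines. This contradicts Lemma~\ref{lem:border}.

\smallskip
\emph{Step 3. The number of planes.}
We now have $D=D_0\cup P$, where $P$ consists of $a\geq1$ planes, each meeting the rest of $D$ along concurrent lines. In particular $d_t(D_0)=k$. We claim that $a\leq k+1$.

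By Lemma~\ref{lem:pencil} and the first part of Proposition~\ref{prop:axial},
\begin{equation}\label{eq:pencil}
\text{at most $k+1$ components of $D$ are planes through a given line.}
\end{equation}
So assume that the planes of $P$ have no common line. Then each of them is cut by the others along at least two lines. Hence all of them pass through one point, say $p=(0:0:0:1)$, and they meet $D_0=Z(f)$ along lines through $p$. So their equations divide $\partial f/\partial w$. Lemmas~\ref{lem:cone} and~\ref{lem:plane} give $k\geq2(a-2)\geq a-1$, as claimed.

It follows that $3k\leq\deg D_0\leq2k+2$, and so $k\leq2$.

\smallskip
\emph{Step 4. Conclusion.}
If $D_0$ is irreducible, Lemma~\ref{lem:border} gives $a=1$. Then $\deg D_0\geq4k$, so $k=1$ and $D$ is equivalent to $Z(x\Theta)$. This is of the form \eqref{eq:II}. Otherwise we go through the list of Lemma~\ref{lem:core}.

Case (i) does not occur, since no plane meets the four faces of a tetrahedron along concurrent lines.

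In case (ii) we have $3k\leq2r+2$ and $1\leq r\leq k\leq2$, so $r=k$. By \eqref{eq:union}, the union of one of the quadrics with all the planes of $D$ has polar degree one. So these planes are tangent to the quadric, and the intersection of any two of them contains both points of contact. The points of contact are thus pairwise joined by lines of the quadric. They therefore lie on one such line, and all the planes contain it. But there are $\deg D-2k\geq2k+1$ planes, against \eqref{eq:pencil}.

In case (iii), suppose first that $\deg D_0<2k+2$. Then $k=1$, and $D_0$ consists of a quadric cone and a plane $\Pi$ missing its vertex. There are at least two planes in $P$, and they pass through the vertex. By \eqref{eq:union}, $k$ is the polar degree of the union of a conic and at least two lines in $\Pi$. So $k\geq2$, a contradiction.

Hence $\deg D_0=2k+2$. The inequalities in (iii) force $\beta(T_1\cap T_2)=k$, and show that $T_1,T_2$ are cones of degree $k+1$. Their vertices $p_1,p_2$ are distinct, and every plane of $P$ contains the line $L$ joining them. A general plane through $L$ contains rulings of both cones which meet away from $L$. So there is an irreducible curve $\Gamma\subset T_1\cap T_2$ dominating the pencil of planes through $L$. It is not a line, and $\deg\Gamma\leq k+1$.

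A plane of $P$ contains no point of $\Gamma\setminus L$, because such a point would form with $p_1,p_2$ a triangle of lines contained in $D_0$, provided that $L\subset D_0$. If $L\not\subset D_0$, each plane through $L$ cuts both cones along rulings different from $L$; we treat this possibility at the end. So assume that $L\subset D_0$. The normalization of $\Gamma$ maps onto the pencil, so $\Gamma$ has at least $a$ branches centered on $L$. A general plane through $L$ meets $\Gamma$ in at least one more point, so $a\leq k$. Thus $4k+1\leq3k+2$, which gives $k=a=1$, and $\Gamma$ is a conic meeting $L$. We may choose coordinates with $\Gamma=Z(z-w,\,y^2-xz)$, $p_1=(0:0:0:1)$ and $p_2=(0:0:1:0)$. The only plane through $L$ missing $\Gamma\setminus L$ is $Z(x)$, and we obtain \eqref{eq:III}.

It remains to exclude $L\not\subset D_0$. In that case a general plane through $L$ contains $k+1$ rulings of each cone, and these meet in $(k+1)^2$ points off $L$. The lines of $T_1\cap T_2$ would have to pass through both vertices, so there are none. Therefore $k=\beta(T_1\cap T_2)\geq\frac12\deg(T_1\cap T_2)\geq\frac12(k+1)^2$, which is absurd.
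\end{proof}

\section{Applications}

\begin{example}
For $k=0$, Theorem~\ref{thm:main} and Proposition~\ref{prop:axial} say that a surface with vanishing Hessian is axial with $em=0$, hence a cone. This is the classical theorem of P.~Gordan and M.~Noether \cite{GN} for forms in four variables.
\end{example}

\begin{example}
For $k\geq1$, the surfaces of polar degree $k$ and a given degree greater than $4k+1$ form one family \eqref{eq:I} for each factorization $k=em$. Let us write this out for the two values treated in the plane by \cite[Thms.~3.3 and~3.4]{FM}. A base point free pencil of binary quadrics contains two squares. So a reduced surface of degree at least $9$ has polar degree two if and only if it is defined, in suitable coordinates, by one of
\[
c_2(xz+yw)^2+c_1(xz+yw)+c_0,\qquad c_1(x^2z+y^2w)+c_0,\qquad x\,\Theta\,(\Theta+x^4),
\]
where the $c_j$ are forms in $x,y$ and the leading one is non-zero. Likewise, a reduced surface of degree at least $13$ has polar degree three if and only if it is defined by one of
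\[
\sum_{j=0}^3c_j(xz+yw)^j,\qquad c_1(\varphi z+\psi w)+c_0,\qquad x\,\Theta\,(\Theta+x^4)(\Theta+\lambda x^4),
\]
where $\varphi,\psi$ are coprime binary cubics and $\lambda\neq0,1$.
\end{example}

\begin{example}
A small polar degree forces very bad singularities. For $e\geq1$, a surface \eqref{eq:I} of degree $d$ has multiplicity $d-m$ along its axis. So every reduced surface of polar degree $k\geq1$ and degree $d>4k+1$ contains a line of multiplicity $d-m$, for some divisor $m$ of $k$. For irreducible surfaces this holds as soon as $d>2k+2$, by Propositions~\ref{prop:scroll} and~\ref{prop:adjoint}.
\end{example}

\begin{thebibliography}{CRS}

\bibitem[CRS]{CRS} C.~Ciliberto, F.~Russo and A.~Simis, \emph{Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian}, Adv. Math. \textbf{218} (2008), 1759--1805.

\bibitem[DP]{DP} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

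\bibitem[DS]{DS} A.~Dimca and G.~Sticlaru, \emph{Mixed multiplicities, Hilbert polynomials and homaloidal surfaces}, arXiv:1507.08543.

\bibitem[Do1]{Do} I.~Dolgachev, \emph{Polar Cremona transformations}, Michigan Math. J. \textbf{48} (2000), 191--202.

\bibitem[Do2]{Do2} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[FM]{FM} T.~Fassarella and N.~Medeiros, \emph{On the polar degree of projective hypersurfaces}, J. London Math. Soc. \textbf{86} (2012), 259--271.

\bibitem[FP]{FP} T.~Fassarella and J.~V.~Pereira, \emph{On the degree of polar transformations. An approach through logarithmic foliations}, Selecta Math. \textbf{13} (2007), 239--252.

\bibitem[GN]{GN} P.~Gordan and M.~Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. \textbf{10} (1876), 547--568.

\bibitem[Hu]{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces with isolated singularities}, Duke Math. J. \textbf{163} (2014), 1525--1548.

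\bibitem[L\^e]{Le} L\^e D\~ung Tr\'ang, \emph{Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe}, Ann. Inst. Fourier \textbf{23} (1973), 261--270.

\bibitem[P{\l}]{Pl} A.~P{\l}oski, \emph{A bound for the Milnor number of plane curve singularities}, arXiv:1305.5102.

\bibitem[Sh]{Sh} J.~Shin, \emph{A bound for the Milnor sum of projective plane curves in terms of GIT}, arXiv:1502.07138.

\bibitem[SST]{SST} D.~Siersma, J.~Steenbrink and M.~Tib\u{a}r, \emph{On Huh's conjectures for the polar degree}, J. Algebraic Geom. \textbf{30} (2021); arXiv:1805.08175.

\bibitem[ST1]{ST1} D.~Siersma and M.~Tib\u{a}r, \emph{Polar degree and vanishing cycles}, J. Topol. \textbf{15} (2022); arXiv:2103.04402.

\bibitem[ST2]{ST2} D.~Siersma and M.~Tib\u{a}r, \emph{Polar degree of hypersurfaces with 1-dimensional singularities}, arXiv:2105.05743.

\bibitem[Xi]{Xi} G.~Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. \textbf{55} (1987), 597--602.

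\end{thebibliography}

\end{document}
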